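\documentclass{amsart}
\usepackage{amssymb}

\newcommand\Psm[2]{\psi_{\rm inv}^{#1}(#2)}
\newcommand\GR{\mathcal{G}}
\newcommand\lgg{\mathfrak g}
\newcommand\ind{\operatorname{ind}}
\newcommand\Td{\operatorname{Td}}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\BB{\mathbb B}
\newcommand\pa{\partial}
\newcommand\fA{\mathfrak A}
\newcommand\fI{\mathfrak I}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Index for gauge-invariant families]{A short proof of Nistor's
index theorem for gauge-invariant families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nistor computed the Chern character of the index of an elliptic family
that is invariant under a bundle of simply-connected solvable Lie
groups. We give a short proof of his theorem. The main step, the case
of vector groups, is reduced to the Atiyah--Singer theorem for families
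by translating the principal symbol in the direction of the Fourier
variable. The positivity of one explicit operator shows that the
translated families are Fredholm, so no symbol estimates are needed.
We also correct the normalization of the Todd class in the formula.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Elliptic families invariant under a bundle of Lie groups $\GR\to B$
occur as models at infinity for operators on non-compact manifolds. For
$\GR=B\times\RR^q$ they are families of elliptic operators with a
parameter \cite{Shubin}. Suppose that $\GR$ acts freely and properly on
$Y\to B$, with compact quotient $Z$. An invariant elliptic family $A$
then has an index $\ind_\GR(A)\in K_0(C_r^*(\GR))$. For
simply-connected solvable fibers, Nistor \cite{Nistor} identified this
group with $K^0(\lgg^*)$, where $\lgg$ is the bundle of Lie algebras,
and computed the Chern character of the index:
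\begin{equation}\label{eq.intro}
 Ch(\ind_\GR(A))=(-1)^n\pi_*\big(Ch[\sigma_m(A)]\,
 \Td(T_{vert}Z\otimes\CC)\big)\in H_c^*(\lgg^*).
\end{equation}
Here $n$ is the dimension of the fibers of $Z\to B$. The statement in
\cite[Theorem 5]{Nistor} differs from \eqref{eq.intro} by the
invertible factor $\Td(\lgg\otimes\CC)$ and in its description of $n$.
At the end of the paper we show why these two corrections are needed.

The original proof rests on two classical results, the index theorem
for families \cite{AS4} and Connes' Thom isomorphism \cite{ConnesThom}.
We use the same two. Most of the work in \cite{Nistor} concerns the
case when $\GR$ is a vector bundle. The Fourier transform $\hat
A(\tau)$, $\tau\in\lgg^*$, is then an ordinary elliptic family. Its
ordinary principal symbol does not determine its index, however, so
\cite{AS4} does not apply to it. Nistor constructs a quantization map
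and a nonlinear deformation of complete symbols, and proves norm
estimates that are uniform in $\tau$ and along the deformation. A
version of \cite{AS4} for bases with boundary then computes the
``degree'' of $\hat A$. A second deformation, in algebraic $K$-theory,
identifies the degree with the index.

We replace these two deformations by one homotopy of principal symbols.
Let $a(\omega)$ be the symbol of $A$, let $x$ be an additional base
parameter in the unit ball of $\lgg^*$, and let $\chi$ be a cut-off
function. The symbol
\[
 a\big(\chi(x)\,\omega+x\big)
\]
equals $a$ at $x=0$, and is the symbol of a multiplication operator
near $|x|=1$. It need not be elliptic in between, but it is invertible
on the hemisphere $\langle\omega,x\rangle\ge0$. If we take the Fourier
transform and let $x$ point in the direction of $\tau$, then only this
hemisphere matters. The reason is that $*$-homomorphisms commute with
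taking the negative part of a self-adjoint element.

The paper is arranged as follows. Section \ref{S.Def} recalls the
definition of the index and states the two theorems that we quote.
Section \ref{S.Abelian} treats vector bundles. Section \ref{S.Formula}
proves that $K_*(C_r^*(\GR))\simeq K^*(\lgg^*)$ and deduces
\eqref{eq.intro}. There, a bisection argument replaces the
stratification of $B$ used in \cite{Nistor}. The groups $\GR_b$ need not
be isomorphic to each other, and no result of \cite{Nistor} is assumed.

Several ideas are taken from earlier work. From \cite{Nistor} we keep
the reduction to vector bundles, the inductive use of Connes' theorem,
and the goal of reaching multiplication operators at infinity. Lemma
\ref{Lemma.AS} is the usual excision argument of Atiyah and Singer
\cite{AS1}. We claim no novelty for Lemma \ref{Lemma.fibers} either;
Dadarlat \cite{Dadarlat} proved a much deeper $KK$-theoretic result of
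the same kind. Reading Fredholm conditions from a commutative quotient
algebra is an old technique, see \cite{Cordes}. The part that we
believe to be new is the homotopy above, together with Lemma
\ref{Lemma.half}.

The closest later result known to us is due to Alldridge and Johansen
\cite[Section 5]{AJ}. They adapt Connes' tangent groupoid proof of the
index theorem \cite[II.5]{ConnesNCG} to the product of a vector bundle
and a fiberwise pair groupoid. Combined with the comparison of indices
in \cite{MP}, this gives another route to the vector bundle case. The
proof below needs neither the tangent groupoid of $Z\to B$, nor that
comparison, nor $KK$-theory.

Pseudodifferential operators are always classical, and cohomology has
rational coefficients. Results of \cite{Nistor} are numbered as in the
arXiv version.

\section{The gauge-equivariant index: Definition\label{S.Def}}

Let $B$ be a compact connected manifold. Since $B$ only carries
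parameters, it may have a boundary or corners. Let $\GR\to B$ be a
smooth fiber bundle whose fibers are Lie groups, with group operations
depending smoothly on $b\in B$.

\medskip\noindent{\bf Assumption.} {\em The groups $\GR_b$ are
connected, simply-connected and solvable. The action of $\GR$ on the
fiber bundle $Y\to B$ is free and proper, and $Z:=Y/\GR$ is compact.}
\medskip

Properness is implicit in \cite{Nistor}, where $Z\to B$ is treated as a
fiber bundle. We put $n=\dim Z_b$. The bundle $Y\to Z$ has contractible
fibers, so it has a smooth section. We use one to write
\[
 Y=Z\times_B\GR,\qquad
 V^*:=(T^*_{vert}Y)/\GR=T^*_{vert}Z\times_B\lgg^*.
\]
For $Y$ of this form, the definitions below only require $\GR\to B$ to
be a submersion. We give the vector bundle $V^*\to Z$ the orthogonal
sum of metrics on $T^*_{vert}Z$ and $\lgg^*$. Its unit sphere bundle is
$S=(S^*_{vert}Y)/\GR$, with points $\omega=(\xi,\eta)$.

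Let $\Psm mY$ be the space of smooth families $A=(A_b)$ of
$\GR_b$-invariant pseudodifferential operators of order $m\in\RR$,
acting on half-densities on $Y_b$, whose kernels have compact support
modulo $\GR$. This is the calculus of the groupoid $(Y\times_BY)/\GR$,
see \cite{MP,NWX}. Let $\mathcal E(Y)$ and $C_r^*(Y,\GR)$ be the
closures of $\Psm0Y$ and $\Psm{-\infty}Y$ for the norm
$\sup_b\|A_b\|$, and put $C_r^*(\GR)=C_r^*(\GR,\GR)$. The principal
symbol maps $\Psm0Y$ onto $C^\infty(S)$ and gives the standard exact
sequence \cite{LMN,MP}
\begin{equation}\label{eq.exact}
 0\longrightarrow C_r^*(Y,\GR)\longrightarrow\mathcal E(Y)
 \stackrel{\sigma_0}{\longrightarrow}C(S)\longrightarrow0.
\end{equation}
Invariant kernels are functions on $Z\times_BZ\times_B\GR$. Hence
$C_r^*(Y,\GR)$ is the algebra of compact operators on the Hilbert module
$L^2(Z|B)\otimes_{C(B)}C_r^*(\GR)$, where $L^2(Z|B)$ is the module of
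continuous sections of the field $L^2(Z_b)$. In particular
$K_0(C_r^*(Y,\GR))=K_0(C_r^*(\GR))$.

Let $A\in\Psm m{Y;E}$ be elliptic, where $E$ is an equivariant vector
bundle, that is, the pull-back of a bundle on $Z$. Adding to
$\sigma_m(A)$ the identity of a complementary bundle, we obtain a smooth
map $a:S\to GL_N(\CC)$ and a class $[\sigma_m(A)]=[a]\in K^1(S)$. The
{\em gauge-equivariant index} is the image of this class under the
boundary map of \eqref{eq.exact}:
\[
 \ind_\GR(A)=\ind_\GR(a):=\pa[a]\in K_0(C_r^*(\GR)).
\]
Boundary maps are natural, so the index commutes with restriction to a
compact submanifold of the base.

{\em We extend $a$ to a smooth matrix function on $V^*$ that is
homogeneous of degree zero, and hence invertible, for $|v|\ge1/2$.} Let
$[a']\in K^0(V^*)$ be the class of the triple $(\CC^N,\CC^N,a)$. It is
the image of $[a]$ under the topological boundary map $\delta$ of the
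ball bundle of $V^*$ relative to $S$. Let
\[
 \tilde\pi_*:H_c^*(V^*)\to H_c^{*-2n}(\lgg^*)
\]
be integration along the fibers $T^*Z_b$, oriented as in \cite{AS4}. As
in \cite{Nistor}, put $\pi_*=\tilde\pi_*\circ\delta$ on $H^*(S)$. With
$\mathcal T_Z:=\Td(T_{vert}Z\otimes\CC)$, the relation
$Ch[a']=\delta\,Ch[a]$ gives
\begin{equation}\label{eq.oddeven}
 \pi_*\big(Ch[a]\,\mathcal T_Z\big)
 =\tilde\pi_*\big(Ch[a']\,\mathcal T_Z\big).
\end{equation}

Beyond the basic properties of pseudodifferential operators,
$C^*$-algebras and $K$-theory, we use two theorems.

\smallskip\noindent{\em The Atiyah--Singer theorem} \cite[Theorem
5.1]{AS4}. Let $M\to X$ be a fiber bundle with compact base and closed
$n$-dimensional fibers. The index of an elliptic family on $M$ with
symbol class $\kappa\in K^0(T^*_{vert}M)$ has Chern character
\[
 (-1)^n\int_{T^*_{vert}M/X}Ch(\kappa)\Td(T_{vert}M\otimes\CC)\in H^*(X).
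\]

\noindent{\em Connes' Thom isomorphism} \cite{ConnesThom}. For every
continuous action of $\RR$ on a $C^*$-algebra $\fA$, one has
$K_i(\fA\rtimes\RR)\simeq K_{i+1}(\fA)$.

\section{The case of a vector bundle\label{S.Abelian}}

{\em In this section $\GR=\lgg$ is a vector bundle.} For
$A\in\Psm mY$ and $\tau\in\lgg_b^*$, define an operator $\hat A(\tau)$
on $Z_b$ by
\[
 A_b(e^{i\tau}u)=e^{i\tau}\hat A(\tau)u,\qquad u\in C^\infty(Z_b).
\]
The map $A\mapsto\hat A$ preserves products and adjoints. In local
coordinates it substitutes $\eta=\tau$ in the complete symbol of $A$.
So $\hat A$ is a smooth family of pseudodifferential operators on the
fibers of $Z\times_B\lgg^*\to\lgg^*$, and Taylor's formula in $\tau$
gives
\begin{equation}\label{eq.freeze}
 \sigma_m(\hat A(\tau))(\xi)=\sigma_m(A)(\xi,0),\qquad|\xi|=1.
\end{equation}

By Plancherel's theorem, the Fourier transform identifies $C_r^*(\GR)$
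with $C_0(\lgg^*)$. It identifies $C_r^*(Y,\GR)$ with the algebra $J$ of
continuous families of compact operators on the spaces $L^2(Z_b)$,
parameterized by $\tau\in\lgg^*$ and vanishing at infinity. It therefore
maps $\mathcal E(Y)$ into the multiplier algebra $\mathcal M(J)$, which
consists of the bounded, $*$-strongly continuous families. Put
$Q=\mathcal M(J)/J$. If $P\in M_N(\mathcal M(J))$ is invertible modulo
$J$, let $\pa[P]\in K_0(J)=K^0(\lgg^*)$ be the boundary of its class in
$K_1(Q)$. By naturality,
\begin{equation}\label{eq.indhat}
 \ind_\GR(a)=\pa[\hat A]\qquad\text{if }A\in M_N(\Psm0Y)
 \text{ and }\sigma_0(A)=a.
\end{equation}

Let $\BB\subset\lgg^*$ be the closed unit ball bundle, and let $Y'$ and
$\GR'$ be the pull-backs of $Y$ and $\GR$ to the new base $\BB$. An
element $A'\in\Psm0{Y'}$ is a family of invariant operators $A'_x$ on
$Y_b$, $x\in\BB_b$. Its symbol is a function of
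$(\omega,x)\in S\times_B\BB$. Define
\[
 \Phi(A')(\tau)=\widehat{A'_{x(\tau)}}(\tau),\qquad
 x(\tau)=\frac{\tau}{\sqrt{1+|\tau|^2}}.
\]
In other words, $\Phi$ restricts the Fourier transform of $A'$ to the
graph of $\tau\mapsto x(\tau)$, which is closed in
$\BB\times_B\lgg^*$. Thus $\Phi$ extends to a unital $*$-homomorphism
$\mathcal E(Y')\to\mathcal M(J)$ that maps $C_r^*(Y',\GR')$ into $J$. By
\eqref{eq.exact} for $Y'$, it induces a unital $*$-homomorphism
\[
 \rho:C(S\times_B\BB)\longrightarrow Q.
\]
We regard $x\in\lgg_b^*$ as the vector $(0,x)$ of $V^*_z$, for any
$z\in Z_b$. Then $\langle\omega,x\rangle=\langle\eta,x\rangle$.

\begin{lemma}\label{Lemma.half}
If $f\in M_N(C(S\times_B\BB))$ is invertible at every point where
$\langle\omega,x\rangle\ge0$, then $\rho(f)$ is invertible.
\end{lemma}

\begin{proof}
Put $h(\omega,x)=\langle\omega,x\rangle$. Let $D_x$ be $-i$ times the
derivative along the vector of $\lgg_b$ dual to $x$, so that
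$\hat D_x(\tau)=\langle\tau,x\rangle$. Choose $L\in\Psm{-1/2}Y$ with
principal symbol $1$ on $S$. The family $L^*DL=(L_b^*D_xL_b)$ has order
zero and symbol $h$, and
\[
 \Phi(L^*DL)(\tau)=
 \langle\tau,x(\tau)\rangle\,\hat L(\tau)^*\hat L(\tau)\ge0.
\]
Hence $\rho(h)\ge0$. The negative part $h_-=\max(-h,0)$ therefore
satisfies $\rho(h_-)=\rho(h)_-=0$. By hypothesis, $f^*f+h_-$ and
$ff^*+h_-$ are invertible at every point. Their images
$\rho(f)^*\rho(f)$ and $\rho(f)\rho(f)^*$ are then invertible, and so is
$\rho(f)$.
\end{proof}

We shall apply the Atiyah--Singer theorem in its compactly supported
form. For completeness, we deduce this form from the one stated above.

\begin{lemma}\label{Lemma.AS}
Let $P\in M_N(\mathcal M(J))$ be invertible modulo $J$. Assume that $P$
is a smooth family of elliptic pseudodifferential operators of order
zero, and that for large $|\tau|$ it is multiplication by an invertible
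matrix $\phi(z,\tau)$. Let $p(\xi,\tau)$ be a continuous matrix function
on $V^*$, equal to $\sigma_0(P(\tau))(\xi/|\xi|)$ for $|\xi|\ge1$ and to
$\phi$ for large $|\tau|$. Let $[p]\in K^0(V^*)$ be the class of
$(\CC^N,\CC^N,p)$. Then
\[
 Ch(\pa[P])=(-1)^n\tilde\pi_*\big(Ch[p]\,\mathcal T_Z\big).
\]
\end{lemma}

\begin{proof}
Let $X\to B$ be the sphere bundle obtained by adding a point at infinity
to each fiber of $\lgg^*$, and let $M=Z\times_BX$. We write $j_*$ for
extension by zero, from $\lgg^*$ to $X$ and from $V^*$ to $T^*_{vert}M$.
Use $\phi$ to glue the trivial bundle $\CC^N$ over $Z\times_B\lgg^*$ to
the trivial bundle over a neighborhood of infinity. This gives a bundle
$E_0$ on $M$. As an operator from $E_0$ to $\CC^N$, the family $P$ is
the identity in the second trivialization. So it extends to an elliptic
family $\bar P$ over $X$, with symbol class $j_*[p]$.

By \cite[Proposition 2.2]{AS4}, there is a family of linear maps
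$R:\CC^k\to C^\infty(Z_b;E_0)$ such that $T=(\bar P,R)$ is onto at every
point of $X$. After multiplying by a cut-off function, we may assume
that $R=0$ near infinity. The vector bundle $\ker T$ equals $\CC^k$
there, so $[\ker T]-[\CC^k]$ is a class in $K^0(\lgg^*)$. Its image
under $j_*$ is, by definition, the index of $\bar P$.

This class is $\pa[P]$. Indeed, $R$ is compact, so over $\lgg^*$ the
partial isometry $W=(TT^*)^{-1/2}T$ of $L^2(Z_b)^N\oplus\CC^k$ lifts
$U\oplus0$, where $U$ is the unitary part of $P$ modulo $J$. The
standard formula for the boundary map \cite[Section 9.2]{RLL} gives
\[
 \pa[P]=[1-W^*W]-[1-WW^*]=[\ker T]-[\CC^k].
\]

The Atiyah--Singer theorem for $\bar P$ now says that the two sides of
the desired formula have the same image under
$j_*:H_c^*(\lgg^*)\to H^*(X)$. This map is injective, because $X$
retracts onto the section at infinity.
\end{proof}

\begin{theorem}\label{Theorem.abelian}
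If $\GR$ is a vector bundle and $a:S\to GL_N(\CC)$ is smooth, then
\[
 Ch(\ind_\GR(a))=(-1)^n\tilde\pi_*\big(Ch[a']\,\mathcal T_Z\big).
\]
\end{theorem}

\begin{proof}
Choose a smooth function $\chi:\BB\to[0,1]$, equal to $1$ for
$|x|\le1/2$ and to $0$ for $|x|\ge2/3$. Put
\[
 f(\omega,x)=a\big(\chi(x)\,\omega+x\big),\qquad
 f_s(\omega,x)=f(\omega,sx),\quad 0\le s\le1.
\]
Whenever $\langle\omega,x\rangle\ge0$, we have
\begin{equation}\label{eq.ineq}
 |\chi(x)\,\omega+x|^2\ge\chi(x)^2+|x|^2\ge1/4.
\end{equation}
So Lemma \ref{Lemma.half} applies to every $f_s$, and $\rho(f_s)$ is a
continuous path of invertible elements. Since $f_0(\omega,x)=a(\omega)$,
this path starts at the class of the family $\hat A$ of
\eqref{eq.indhat}. Consequently
\[
 \ind_\GR(a)=\pa[P],\qquad P:=\Phi(A'),
\]
for any $A'\in M_N(\Psm0{Y'})$ with symbol $f$.

For $|x|\ge2/3$, the symbol $f(\omega,x)=a(0,x)$ is an invertible matrix
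that depends on $\omega$ only through its base point in $Z$. Using a
partition of unity on $\BB$, we choose $A'$ so that $A'_x$ is
multiplication by this matrix for $|x|\ge3/4$. Then $P(\tau)$ is an
invertible multiplication operator for large $|\tau|$. By
\eqref{eq.freeze}, the principal symbol of $P(\tau)$ at a unit covector
$\xi$ is $a(\chi(x)\xi,x)$, where $x=x(\tau)$. It is invertible by
\eqref{eq.ineq}. Thus Lemma \ref{Lemma.AS} applies, with $p=a\circ u$
and
\[
 u(\xi,\tau)=\Big(\frac{\chi(x(\tau))\,\xi}{\max(1,|\xi|)},\ x(\tau)\Big).
\]

It remains to see that $[p]=[a']$. For $v=(\xi,\tau)$ outside a compact
set, we have $|\xi|\ge1$ or $|x(\tau)|\ge1/2$, and in either case
$|u(v)|\ge1/2$. Each of the two components of $u(v)$ is the
corresponding component of $v$ times a number in $[0,1]$. Hence
$|(1-s)u(v)+sv|\ge|u(v)|$ for $0\le s\le1$. The functions
$a((1-s)u(v)+sv)$ therefore join $p$ to $a$ and are invertible outside a
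fixed compact set.
\end{proof}

\section{The gauge-equivariant index: The formula\label{S.Formula}}

We return to solvable groups. The Chern character on $K_0(C_r^*(\GR))$
is defined by means of the adiabatic deformation
\[
 \GR_{ad}=(\{0\}\times\lgg)\cup((0,1]\times\GR),
\]
which is a family of Lie groups over $[0,1]\times B$. Near $t=0$ and
near the unit section, its smooth structure is given by the chart
\begin{equation}\label{eq.chart}
 (0,w)\mapsto(0,w),\qquad(t,w)\mapsto(t,\exp(tw))\quad(t>0),
\end{equation}
defined for $w\in\lgg$ with $tw$ small. Restriction to $t=0$ and $t=1$
gives surjections
\[
 e_0:C_r^*(\GR_{ad})\to C_0(\lgg^*),\qquad
 e_1:C_r^*(\GR_{ad})\to C_r^*(\GR).
\]
We first show that both induce isomorphisms in $K$-theory.

For a compact space $X$, a {\em $C(X)$-algebra} is a $C^*$-algebra $\fA$
with a unital morphism from $C(X)$ to the center of its multiplier
algebra. For $F\subset X$ closed, put
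$\fA_F=\fA/C_0(X\smallsetminus F)\fA$. The {\em fibers} of $\fA$ are the
algebras $\fA_c$, $c\in X$. The norm of an element is the supremum of
its norms in the fibers \cite[Appendix C]{Williams}.

The full $C^*$-algebra of a family of Lie groups over $X$ is a
$C(X)$-algebra. Its ideal over an open set and its quotient over a
closed set are the full algebras of the restricted families
\cite[II.4]{Renault}. Solvable groups are amenable, so for our families
the full and the reduced norms agree in each fiber, and hence globally.
These facts therefore hold for $C_r^*$ as well.

\begin{lemma}\label{Lemma.fibers}
Let $\fA$ be a $C(X)$-algebra, where $X\subset[0,1]^d$ is compact. If
$K_*(\fA_c)=0$ for all $c\in X$, then $K_*(\fA)=0$.
\end{lemma}

\begin{proof}
We may take $X=[0,1]^d$, since the added fibers are zero. The last
coordinate makes $\fA$ a $C([0,1])$-algebra whose fibers are
$C([0,1]^{d-1})$-algebras satisfying the hypothesis. By induction, it is
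enough to treat $d=1$.

Let $I\subset[0,1]$ be a closed interval with midpoint $c$ and closed
halves $I'$, $I''$. The kernel of $\fA_I\to\fA_c$ is the direct sum of
the kernels of $\fA_{I'}\to\fA_c$ and $\fA_{I''}\to\fA_c$. Since
$K_*(\fA_c)=0$, the six-term sequence shows that restriction is an
isomorphism
\[
 K_*(\fA_I)\simeq K_*(\fA_{I'})\oplus K_*(\fA_{I''}).
\]
A non-zero class in $K_*(\fA)$ would therefore remain non-zero on a
nested sequence of intervals $I_k$ shrinking to a point $c_0$. This is
impossible, because $\fA_{c_0}=\varinjlim\fA_{I_k}$, and so
$\varinjlim K_*(\fA_{I_k})=K_*(\fA_{c_0})=0$.
\end{proof}

\begin{lemma}\label{Lemma.iso}
The morphisms $e_0$ and $e_1$ induce isomorphisms in $K$-theory.
\end{lemma}

\begin{proof}
We show that both kernels have zero $K$-theory. The kernel of $e_0$ is
the cone $C_0((0,1])\otimes C_r^*(\GR)$, which is contractible. The
kernel of $e_1$ is a $C(B)$-algebra, whose fiber at $b$ is
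\[
 \fI(G):=C^*(G_{ad}|_{[0,1)}),\qquad G=\GR_b.
\]
The manifold $B$ embeds in a cube. By Lemma \ref{Lemma.fibers}, it is
enough to prove that $K_*(\fI(G))=0$ for a single simply-connected
solvable group $G$.

If $G$ is trivial, then $\fI(G)=C_0([0,1))$ is contractible. Otherwise
there is a surjective homomorphism $\lambda:G\to\RR$. Choose $w_0$ in
the Lie algebra with $d\lambda(w_0)=1$. Then
$G=H\rtimes\exp(\RR w_0)$, so $H=\ker\lambda$ is again connected,
simply-connected and solvable. In the chart \eqref{eq.chart}, the
fiberwise homomorphisms
\[
 (t,g)\mapsto\lambda(g)/t,\qquad(t,r)\mapsto(t,\exp(trw_0))
\]
become $(t,w)\mapsto d\lambda(w)$ and $(t,r)\mapsto(t,rw_0)$. Hence they
extend smoothly to $t=0$, and they give a decomposition
$G_{ad}=H_{ad}\rtimes\RR$ over $[0,1]$. Thus
$\fI(G)\simeq\fI(H)\rtimes\RR$. Connes' Thom isomorphism and induction
on $\dim G$ complete the proof.
\end{proof}

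As in \cite{Nistor}, we use the isomorphism
\[
 \Theta=e_{0*}\,e_{1*}^{-1}:K_0(C_r^*(\GR))\longrightarrow K^0(\lgg^*)
\]
to define $Ch(\alpha):=Ch(\Theta\alpha)\in H_c^*(\lgg^*)$ for
$\alpha\in K_0(C_r^*(\GR))$. We can now prove the index theorem.

\begin{theorem}\label{Theorem.Chern}
Let $\GR\to B$ be a family of simply-connected solvable Lie groups over
a compact base, acting freely and properly on $Y\to B$ with compact
quotient $Z$. Let $n=\dim Z_b$. For every elliptic $A\in\Psm m{Y;E}$,
\begin{equation}\label{eq.main}
 Ch(\ind_\GR(A))=(-1)^n\pi_*\big(Ch[\sigma_m(A)]\,\mathcal T_Z\big)
 \in H_c^*(\lgg^*).
\end{equation}
Equivalently, if $\mathcal T$ is the Todd class of
$(T_{vert}Y)/\GR\otimes\CC$, then
\begin{equation}\label{eq.main2}
 Ch(\ind_\GR(A))\,\Td(\lgg\otimes\CC)
 =(-1)^n\pi_*\big(Ch[\sigma_m(A)]\,\mathcal T\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $a:S\to GL_N(\CC)$ represent $[\sigma_m(A)]$. The chart
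\eqref{eq.chart} identifies the bundle of Lie algebras of $\GR_{ad}$, as
a vector bundle, with $[0,1]\times\lgg$. This identification is the
identity at $t=0$ and at $t=1$. Principal symbols for the
$\GR_{ad}$-space $Z\times_B\GR_{ad}$ are therefore functions on
$[0,1]\times S$. Regard $a$ as such a function, constant in $t$. Its
index in $K_0(C_r^*(\GR_{ad}))$ restricts to $\ind_\GR(a)$ at $t=1$ and
to $\ind_\lgg(a)$ at $t=0$. Hence
\[
 \Theta(\ind_\GR(a))=\ind_\lgg(a).
\]
Theorem \ref{Theorem.abelian} and Equation \eqref{eq.oddeven} now give
\eqref{eq.main}. Finally,
$\mathcal T=\mathcal T_Z\Td(\lgg\otimes\CC)$, and the second factor is
an invertible even class pulled back from $B$. So \eqref{eq.main} and
\eqref{eq.main2} are equivalent.
\end{proof}

{\em Observations.} The formula in \cite[Theorem 5]{Nistor} is
\eqref{eq.main2} without the factor $\Td(\lgg\otimes\CC)$ on the left.
The two agree when this factor is $1$, for instance when $\lgg$ is
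trivial as a vector bundle. They also agree if the factor is made part of
the definition of the Chern character on $K_0(C_r^*(\GR))$.

With the ordinary Chern character, the factor cannot be omitted. Take
$B=\CC P^2$, and let $Y=\GR=\lgg$ be the real vector bundle underlying
$\mathcal O(1)\oplus\CC$. Then $Z=B$, the map $\tilde\pi_*$ is the
identity, and $\ind_\GR(a)=[a']$. Since $S\to B$ has a section,
$\delta:K^1(S)\to K^0(\lgg^*)$ is onto, so we may choose $a$ with $[a']$
the Thom class. Writing $c=c_1(\mathcal O(1))$, we have
$\mathcal T=1-c^2/12$ and $c^2\,Ch[a']\ne0$. Hence
$Ch[a']\,\mathcal T\ne\pm Ch[a']$.

The argument of \cite{Nistor} also leads to \eqref{eq.main}, because it
applies the families theorem to a fibration with fibers $Z_b$. For the
same reason, the exponent of the sign is $\dim Z_b$, as in
\cite[Theorem 3]{Nistor} and \cite{AS4}. In \cite[Theorem 5]{Nistor} it
is described as the fiber dimension of $S\to B$, which is odd whenever
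$\GR$ is trivial and $n>0$.

Finally, the proof determines the index itself, including its torsion
part. It shows that $j_*\Theta(\ind_\GR(A))\in K^0(X)$ is the ordinary
index of an elliptic family with symbol class $j_*[a']$, and $j_*$ is
injective in $K$-theory for the same reason as in cohomology.

\end{document}
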